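\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=27mm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Sch}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
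\newcommand{\1}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Fermi edge determinants and tau functions]{Fermi edge determinants and isomonodromic tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1,\dots,H_n$ be short-range perturbations of a self-adjoint operator $H_0$, for instance Schr\"odinger operators in dimension at most three. An ideal Fermi gas evolving under these operators in turn, for imaginary times $\tau_j/\eps$, has the partition function
$$
\det\bigl(I+e^{-\tau_nH_n/\eps}\cdots e^{-\tau_1H_1/\eps}\bigr),
$$
taken relative to $H_0$. We find its asymptotics as $\eps\to+0$ whenever consecutive Fermi projections are at distance less than one. After an exponential and a power of $\eps$ are removed, the determinant converges. The limit is the product of one constant per switching, a constant phase, and a function of the times determined by the scattering matrices at the Fermi energy. These matrices need not commute. We identify the function with the Jimbo--Miwa--Ueno tau function of a Fuchsian system whose monodromies are their ratios; in dimension one, four switchings lead to Painlev\'e VI. We deduce the Anderson--Yuval formula, and we prove that the partition function of a weakly tunnelling two-level impurity in a Fermi gas converges to that of the Anderson--Yuval Coulomb gas when the orthogonality exponent is below one.
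\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $H$ and $H'$ be self-adjoint operators that differ by a short-range perturbation, and let $P$, $P'$ be their spectral projections onto $(-\infty,0)$. We suppose that $0$ lies in the absolutely continuous spectrum and think of it as the Fermi energy. The difference $P-P'$ is usually not compact, and its essential spectrum is described by the scattering matrix \cite{P08}. Pushnitski \cite{P15} studied smoothed differences, such as
\begin{equation}\label{a1}
D_\eps=f(H/\eps)-f(H'/\eps),\qquad f(x)=(1+e^x)^{-1},
\end{equation}
and showed that their eigenvalues accumulate at the rate $\abs{\log\eps}$, with a density that depends only on the scattering matrix. Products of projections were treated in \cite{FP}.

The operator \eqref{a1} compares two Fermi gases at temperature $\eps$, and the logarithm is responsible for a family of power laws in the theory of metals. The first is Anderson's orthogonality catastrophe \cite{And}; rigorous results include the general upper bound of \cite{GKMO} and the exact exponents in special models \cite{Geb,KOS,GK}. Most applications, however, involve a potential that changes repeatedly. If the gas evolves under $H_1,\dots,H_n$ for imaginary times $\tau_1,\dots,\tau_n$, then in finite dimension
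\begin{equation}\label{a2}
\Tr_{\rm Fock}\bigl(e^{-\tau_nd\Gamma(H_n)}\cdots e^{-\tau_1d\Gamma(H_1)}\bigr)
=\det\bigl(I+e^{-\tau_nH_n}\cdots e^{-\tau_1H_1}\bigr).
\end{equation}
For $n=2$ this is the X-ray edge problem of Nozi\`eres and De Dominicis \cite{ND}. Anderson and Yuval \cite{AY,YA} extended that solution to two potentials alternating any number of times, and used the result to map the Kondo problem to a Coulomb gas. In general, the problem has been reduced formally to a matrix Riemann--Hilbert problem, which has an elementary solution when the scattering matrices commute \cite{dAM,Br}. These derivations replace the Hamiltonians by a low-energy approximation and cut off the resulting divergences by hand. Our aim is to find and prove the asymptotics of \eqref{a2} in infinite volume, for every $n$ and without commutativity.

\subsection{Informal description of the main result}
Put $t_0=0$, $t_j=\tau_1+\dots+\tau_j$, $\beta=t_n$, and
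\begin{equation}\label{a3}
a_j=e^{2\pi it_j/\beta},\qquad s_{ik}=\frac\beta\pi\sin\frac{\pi(t_k-t_i)}\beta\quad(i<k).
\end{equation}
Indices of operators are read modulo $n$. Let $S_j$ be the scattering matrix of the pair $H_0,H_j$ at energy $0$, and set
\begin{equation}\label{a4}
\nu_j=\frac1{2\pi i}\log(S_j^*S_{j+1}),\qquad \Delta_j=\tfrac12\Tr\nu_j^2,\qquad \Delta=\sum_{j=1}^n\Delta_j,
\end{equation}
with the principal logarithm. Let $\cZ(\tau)$ be the determinant \eqref{a2}, taken relative to $H_0$ and with the ground state energies subtracted. Assuming $\norm{P_j-P_{j+1}}<1$ for all $j$, we prove that
\begin{equation}\label{a5}
\lim_{\eps\to+0}\eps^{-\Delta}\cZ(\tau/\eps)=e^{i\vartheta}\prod_{j=1}^nc(H_j,H_{j+1})\;\cT(\tau).
\end{equation}
The function $\cT$ depends only on $S_1,\dots,S_n$, and away from its zeros
\begin{equation}\label{a6}
d\log\cT=\sum_{i<k}\Tr(A_iA_k)\,d\log s_{ik}.
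\end{equation}
Here $A_1,\dots,A_n$ are the residues of a Fuchsian system with poles $a_j$ and monodromies $S_j^*S_{j+1}$.

\subsection{Discussion}
\emph{Tau functions:}
For matrices of finite size, the tau function of Jimbo, Miwa and Ueno \cite{JMU} is defined by $d\log\tau_{\rm JMU}=\sum_{i<k}\Tr(A_iA_k)\,d\log(a_i-a_k)$. Since $\sum A_j=0$ and $\Tr A_j^2=2\Delta_j$, formula \eqref{a6} says that
$$
\cT=\mathrm{const}\cdot\prod_{j=1}^n(a_j/\beta)^{\Delta_j}\;\tau_{\rm JMU}(a_1,\dots,a_n).
$$
For Schr\"odinger operators on the line the matrices are $2\times2$, and $n=4$ gives a tau function of Painlev\'e VI \cite{JM}. In dimensions two and three the $A_j$ are trace class operators.

\emph{Conformal covariance:}
Affleck and Ludwig \cite{AL} argued that a change of potential acts at large times as a primary field of a boundary conformal field theory. Formula \eqref{a5} confirms this for ideal gases: each switching has its own normalisation $c$ and weight $\Delta_j$, and $(a_j/\beta)^{\Delta_j}$ is the covariance factor of the map $t\mapsto e^{2\pi it/\beta}$. The weight is the one predicted by Yamada and Yosida \cite{YY}.

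\emph{An interacting system:}
If the impurity tunnels between its positions, the Hamiltonian is no longer quadratic, and the partition function is a sum of integrals of $\cZ$ over all $n$. We prove a bound on $\cZ$ that is uniform in $n$ and in the times. It allows us to take the scaling limit of the whole sum (Theorem~\ref{thm3}).

\emph{Scope:}
The condition $\norm{P_j-P_{j+1}}<1$ holds for arbitrary bounded potentials with sufficient decay once the Fermi energy is large, and at any positive Fermi energy for small changes of such a potential; see Section~\ref{secapp}. We do not treat the case where $\pm1$ belongs to the spectrum of $P_j-P_{j+1}$, in which other exponents are expected (compare \cite{Geb,GK}). The times may be complex with $\Re\tau_j>0$, but undamped real time evolution is not covered.

\emph{Related work:}
Tau functions have been known as correlation functions of twist fields of continuum chiral fermions since Sato, Miwa and Jimbo \cite{SMJ}; see also \cite{Pal,GM}. They occur as scaling limits in the double dimer model \cite{Dub}. The case $n=2$ of our problem is a relative of the block Fisher--Hartwig asymptotics \cite{BEV}. We know of no earlier proof of the Anderson--Yuval formula for Schr\"odinger operators, or of its non-commutative version \eqref{a5}.

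\subsection{Key ideas of the proof}
We write $\cZ$ through a block operator $\cB$ that is linear in the operators $f(\tau_jH_j/\eps)$. Energies between $\eps$ and $1$ give a divergent contribution, but at those energies $\cB\cB^*$ is block diagonal, with entries $I+D_\eps$. Dividing by this diagonal part separates the switchings, much as in Basor's localisation theorem \cite{Bas}. What remains lives at energies of order $\eps$ and converges in trace norm to a scale invariant model, a form of the symmetrised Hankel model used in \cite{P15}. In the model, inverting $\cB$ means solving a Riemann--Hilbert problem on a cylinder. The classical formula for its Green function \cite{SMJ,Pal} then gives \eqref{a6}.

\subsection{Notation}
Hilbert spaces are separable. $\Sch_p$ is the Schatten class, with norm $\norm\cdot_p$, and $\jap x=(1+\abs x^2)^{1/2}$. If $A_0$ is invertible and $A-A_0\in\Sch_1$, we write $\det(A/A_0)=\det(AA_0^{-1})$. We use the identities $\det(AB/A_0B_0)=\det(A/A_0)\det(B/B_0)$ and $\det(e^A/e^{A_0})=e^{\Tr(A-A_0)}$ for bounded operators. Besides $f$, we need
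$$
\check f(x)=1-f(x),\qquad g(x)=(2\cosh(x/2))^{-1},\qquad\text{so that } g^2=f\check f.
$$

\subsection{The structure of the paper}
Section~\ref{secb} contains the theorems. Section~\ref{secc} reduces the first of them to five lemmas, which are proved in Sections~\ref{secd}--\ref{secf} and combined in Section~\ref{secg}. The other two theorems are proved in Section~\ref{sech}. Section~\ref{secapp} deals with Schr\"odinger operators.

\section{Main results}\label{secb}

\subsection{Assumptions}
Let $H_0$ be self-adjoint in $\cH$, with resolvent $R_0(z)$, and let $G:\cH\to\cK$ be bounded. The following is assumed throughout.

\begin{assumption}\label{ass}
\begin{enumerate}[\rm(1)]
\item $H_0$ is bounded below and $GR_0(i)\in\Sch_2$.
\item For a bounded open interval $\delta\ni0$ and a Hilbert space $\cN$, there is a unitary map $\mathcal F:\Ran\1_\delta(H_0)\to L^2(\delta,\cN)$ which takes $H_0$ to multiplication by $x$, and
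$$
(\mathcal F\1_\delta(H_0)G^*v)(x)=\Lambda(x)v,\qquad \Lambda\in C^\gamma(\overline\delta,\Sch_2),
$$
for some $\gamma\in(0,1/2)$.
\end{enumerate}
\end{assumption}

\subsection{Scattering theory}
The facts in this paragraph are standard; see \cite[Chapters 4, 5]{Y1}. Near $0$, the function $T(z)=GR_0(z)G^*$ is $\gamma$-H\"older in norm up to the real axis, from either side. Call $H=H_0+G^*VG$ \emph{admissible} if $V$ is bounded and self-adjoint and $I+T(+i0)V$ is invertible. The resolvent of $H$ satisfies
\begin{equation}\label{b1}
R(z)-R_0(z)=-R_0(z)G^*Y(z)GR_0(z),
\end{equation}
where $Y(z)=V(I+T(z)V)^{-1}=V-VGR(z)G^*V$ has the same H\"older property. The point $0$ is not an eigenvalue of $H$, and the scattering matrix at $0$ is the unitary operator
\begin{equation}\label{b2}
S=I-2\pi i\,\Lambda(0)Y(+i0)\Lambda(0)^*\in I+\Sch_1(\cN).
\end{equation}

Put $P=\1_{(-\infty,0)}(H)$ and $E(H)=\Tr(\min(H,0)-\min(H_0,0))$. A \emph{chain} is a cyclic sequence $H_1,\dots,H_n$ of admissible operators. For $\tau\in\Pi^n$, where $\Pi=\{\Re z>0\}$, its determinant is
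\begin{equation}\label{b3}
\cZ(\tau)=e^{\sum_j\tau_jE(H_j)}\det\bigl((I+e^{-\tau_nH_n}\cdots e^{-\tau_1H_1})\big/(I+e^{-\beta H_0})\bigr).
\end{equation}
Both $E(H)$ and $\cZ$ are well defined by Lemma~\ref{lin}. For $n=1$ we write $\cZ_H$. We call a pair $H,H'$ \emph{acute} if $\norm{P-P'}<1$, and a chain acute if all pairs $H_j,H_{j+1}$ are. For an acute chain, Lemma~\ref{calc}(v) gives $\norm{S_j-S_{j+1}}<2$. So the operators $\nu_j$ in \eqref{a4} are self-adjoint and trace class, and
$$
\mu:=\max_j\norm{\nu_j}<1/2.
$$

\subsection{The Riemann--Hilbert problem}
Let $\tau\in(0,\infty)^n$. Problem (RH) asks for a function $\Psi$, with values in the invertible elements of $I+\Sch_1(\cN)$, such that:
\begin{enumerate}[(a)]
\item $\Psi$ is holomorphic on the Riemann sphere minus the unit circle, and $\Psi(0)=I$;
\item $\Psi$ extends continuously from both sides to the open arc from $a_{j-1}$ to $a_j$, and there $\Psi_{\rm out}=S_j\Psi_{\rm in}$;
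\item $(\zeta-a_j)^{-\nu_j}\Psi(\zeta)$ extends from the disc to a holomorphic invertible function near $a_j$.
\end{enumerate}
The solution is unique, because $\Psi^{-1}\widetilde\Psi$ is holomorphic on the sphere for any two solutions. By Liouville's theorem,
\begin{equation}\label{b4}
\Psi^{-1}\frac{d\Psi}{d\zeta}=\sum_{j=1}^n\frac{A_j}{\zeta-a_j},\qquad \sum_{j=1}^nA_j=0,\qquad A_j\text{ is similar to }\nu_j.
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm1}
One can attach to each acute pair a number $c(H,H')=c(H',H)>0$ so that the following holds. For every acute chain with $n\ge2$ there are $\vartheta\in\R$ and a holomorphic function $\cT$ on $\Pi^n$, the latter depending only on $S_1,\dots,S_n$, such that \eqref{a5} holds locally uniformly in $\Pi^n$. For $\tau\in(0,\infty)^n$:
\begin{enumerate}[\rm(i)]
\item $\cT(\tau)\ne0$ if and only if {\rm(RH)} is solvable, and then \eqref{a6} holds, the differential being taken in $\tau_1,\dots,\tau_n$.
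\item {\rm(RH)} is solvable if $\norm{S_j-U}<\sqrt2$ for some unitary $U$ and all $j$. It is also solvable, with $A_j=\nu_j$, if the $\nu_j$ commute and $\sum\nu_j=0$.
\end{enumerate}
\end{theorem}

For two alternating operators no undetermined factor remains apart from $c$.

\begin{theorem}[Anderson--Yuval formula]\label{thm2}
Let $H,H'$ be an acute pair. For the chain $H,H',\dots,H,H'$ of length $2k$ and $\tau\in(0,\infty)^{2k}$,
$$
\lim_{\eps\to+0}\eps^{-2k\Delta_1}\cZ(\tau/\eps)=c(H,H')^{2k}\prod_{i<j}s_{ij}^{\,2\Delta_1(-1)^{i+j}}.
$$
\end{theorem}

Next, let an impurity have states $1,\dots,r$, with admissible one-particle operators $H^{(1)},\dots,H^{(r)}$. Let $(J_{ab})$ be a Hermitian matrix with zero diagonal, and consider the many-body Hamiltonian
$$
\mathbb H=\sum_a|a\rangle\langle a|\otimes\bigl(d\Gamma(H^{(a)})-E(H^{(a)})\bigr)-\sum_{a,b}J_{ab}|a\rangle\langle b|\otimes I.
$$
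In finite dimension, the Dyson expansion of $\Tr e^{-\beta\mathbb H}/\Tr e^{-\beta d\Gamma(H_0)}$ reads
\begin{equation}\label{b5}
\Xi(\beta,J)=\sum_a\cZ_{H^{(a)}}(\beta)+\sum_{n\ge2}\ \sum_{\sigma\in\{1,\dots,r\}^n}\ \prod_{j=1}^nJ_{\sigma_{j+1}\sigma_j}\int_{0<t_1<\dots<t_n<\beta}\cZ_\sigma(\tau)\,dt.
\end{equation}
Here $\cZ_\sigma$ belongs to the chain $H^{(\sigma_1)},\dots,H^{(\sigma_n)}$, and $\tau_1=t_1+\beta-t_n$, $\tau_j=t_j-t_{j-1}$ for $j>1$. In infinite volume we take \eqref{b5} as the definition of the impurity partition function.

\begin{theorem}\label{thm3}
Let $(x_{ab})$ be Hermitian with zero diagonal. Whenever $x_{ab}\ne0$, suppose that $H^{(a)},H^{(b)}$ is an acute pair whose weight $\Delta_{ab}$, defined as in \eqref{a4}, is less than $1/2$, and put
$$
J_{ab}=x_{ab}\,\beta^{\Delta_{ab}-1}/c(H^{(a)},H^{(b)}).
$$
Put $J_{ab}=0$ otherwise. Then \eqref{b5} converges absolutely, uniformly in $\beta\ge1$, and
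$$
\lim_{\beta\to\infty}\Xi=r+\sum_{n\ge2}\sum_\sigma\prod_{j=1}^nx_{\sigma_{j+1}\sigma_j}\int_{0<t_1<\dots<t_n<1}e^{i\vartheta_\sigma}\cT_\sigma(\tau)\,dt.
$$
For $r=2$ the limit is the Coulomb gas partition function
$$
2+2\sum_{k\ge1}\abs{x_{12}}^{2k}\int_{0<t_1<\dots<t_{2k}<1}\ \prod_{i<j}\Bigl(\frac{\sin\pi(t_j-t_i)}\pi\Bigr)^{2\Delta_{12}(-1)^{i+j}}dt.
$$
\end{theorem}

Thus the temperature scale of the two-level system is $\abs{J_{12}}^{1/(1-\Delta_{12})}$. This renormalisation of the tunnelling amplitude by the Fermi sea goes back to Kondo \cite{Kon}. For $\Delta_{12}\ge1/2$ the Coulomb gas integrals diverge.

\section{The outline of the proof}\label{secc}

\subsection{The model}
Let $\fH=L^2(\R,\cN)$ and let $h_0$ be multiplication by $x$. In the Fourier variable, $u(y)=(2\pi)^{-1/2}\int e^{-ixy}\hat u(x)dx$, we have $h_0=i\partial_y$. The \emph{model} of an admissible $H$ is
\begin{equation}\label{c1}
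h=Wh_0W^*,\qquad W(y)=S\,\1_{y<0}+\1_{y>0}.
\end{equation}
The unitary dilation $U_\eps$ with $U_\eps h_0U_\eps^*=h_0/\eps$ commutes with $W$, so $U_\eps hU_\eps^*=h/\eps$.

We place $H$ and $h$ in the common space
$$
\cH\oplus L^2(\R\setminus\delta,\cN)=\fH\oplus\Ran\1_{\R\setminus\delta}(H_0),
$$
extending $H$ by multiplication by $x$, $G$ by zero, and $h$ by $H_0$. Then $H_0=h_0$, and no relative determinant changes. Exponentials $e^{-\tau H}$ always refer to $\cH$, and the limits $a,\ell$ below always act in $\fH$. For $\ell$ in $\fH$ we write $\ell_\eps=U_\eps\ell U_\eps^*\oplus0$.

\subsection{Scaling limits}
Call an operator $a$ in $\fH$ \emph{tame} if $\jap x^\alpha a\jap x^{-\alpha}$ is bounded for all real $\alpha$ near $0$. Call $\ell$ \emph{localised} if $\jap x^\alpha\ell\jap x^\alpha\in\Sch_1$ for some $\alpha>0$. For families defined for small $\eps$, we write
\begin{itemize}
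\item $L_\eps\Rightarrow\ell$ if $\ell$ is localised and $\norm{L_\eps-\ell_\eps}_1=O(\eps^\kappa)$ for some $\kappa>0$;
\item $A_\eps\leadsto a$ if $\norm{A_\eps}=O(1)$, $a$ is tame, and $A_\eps\ell_\eps\Rightarrow a\ell$, $\ell_\eps A_\eps\Rightarrow\ell a$ for all localised $\ell$.
\end{itemize}
The same notation is used for matrices of operators. If $L_\eps\Rightarrow\ell$, then $\Tr L_\eps$ and $\det(I+L_\eps)$ converge to $\Tr\ell$ and $\det(I+\ell)$ at a power rate.

A function $\f$ is \emph{sectorial} if it is bounded and holomorphic in some double sector $\{\abs{\Im z}<\theta\abs{\Re z}\}$. It is \emph{regular} if in addition $\f(z)=\f(0)+O(\abs z)$ at $0$, and \emph{decaying} if it is regular and $O(\abs z^{-2})$ at infinity. For $\tau\in\Pi$, the function $f(\tau x)$ is regular and $g(\tau x)$ is decaying.

\begin{lemma}\label{calc}
Let $H,H',H''$ be admissible, with models $h,h',h''$.
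\begin{enumerate}[\rm(i)]
\item The relation $\leadsto$ respects sums, products and adjoints, and is implied by $\Rightarrow$. If $A_\eps\leadsto a$ and $L_\eps\Rightarrow\ell$, then $A_\eps L_\eps\Rightarrow a\ell$ and $L_\eps A_\eps\Rightarrow\ell a$.
\item If $A_\eps\leadsto a$, then $\norm a\le\limsup\norm{A_\eps}$. If also $\norm{A_\eps^{-1}}=O(1)$, then $a$ is invertible and $A_\eps^{-1}\leadsto a^{-1}$.
\item $\f(H/\eps)\leadsto\f(h)$ for sectorial $\f$.
\item If $\f$ is decaying and $\psi$ is regular, then $\Tr(\f(h)-\f(h'))=0$ and
\begin{align*}
\f(H/\eps)-\f(H'/\eps)&\Rightarrow\f(h)-\f(h'),\\
(\psi(H/\eps)-\psi(H'/\eps))\f(H''/\eps)&\Rightarrow(\psi(h)-\psi(h'))\f(h'').
\end{align*}
The estimates depend on $\f,\psi$ only through the sector and the constants in the above definitions.
\item $\norm{S-S'}\le2\norm{P-P'}$.
\end{enumerate}
\end{lemma}

\subsection{Linearisation}
For self-adjoint $K_1,\dots,K_n$ and $\tau\in\Pi^n$, write $f_j=f(\tau_jK_j)$, and likewise $\check f_j$, $g_j$. Define a block operator $\cB$ by
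\begin{equation}\label{c2}
(\cB w)_j=\check f_{j+1}w_{j+1}-f_jw_j,\qquad j=1,\dots,n,\qquad w_{n+1}:=-w_1.
\end{equation}
We denote it by $\cB_\eps$ if $K_j=H_j/\eps$, by $b$ if $K_j=h_j$, and by $\cB_\eps^{(i)}$ if all $K_j$ equal $H_i/\eps$, where $0\le i\le n$.

\begin{lemma}\label{lin}
The quantities $E(H)$ and $\cZ$ are well defined, and $\cZ$ is holomorphic in $\Pi^n$ and invariant under cyclic shifts of the pairs $(H_j,\tau_j)$. The inverses of $\cB_\eps^{(i)}$ are bounded uniformly in $\eps$, and
$$
\cZ(\tau/\eps)=F_\eps(\tau)\prod_j\cZ_{H_j}(\tau_j/\eps),\qquad F_\eps:=\det(\cB_\eps/\cB_\eps^{(0)}).
$$
Moreover $\cZ_H(\tau/\eps)\to1$. The bound and the limit are locally uniform in $\tau$.
\end{lemma}

\subsection{Separating the switchings}
From here to the end of Section~\ref{secg} the chain is acute. Put $D_{j,\eps}=f(H_j/\eps)-f(H_{j+1}/\eps)$.

\begin{lemma}\label{mod}
We have
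$$
\abs{F_\eps(\tau)}^2=Q_\eps(\tau)\prod_j\det(I+D_{j,\eps}),
$$
where $Q_\eps$ is locally bounded on $\Pi^n$, uniformly in $\eps$, and converges pointwise to a function $Q$ that depends only on $S_1,\dots,S_n$. For each $\tau$ the following are equivalent: $b$ has dense range; $Q(\tau)\ne0$; $\norm{\cB_\eps^{-1}}=O(1)$; $b$ is invertible.
\end{lemma}

\subsection{The Green function}\label{secgreen}
Let $\tau$ be real. To $w$ we attach the function
\begin{equation}\label{c3}
u(t)=e^{-(t-t_{j-1})K_j}\check f_jw_j\quad(t_{j-1}<t<t_j),\qquad u(t+\beta)=-u(t).
\end{equation}
It solves $u'=-K_ju$ on the $j$th interval, and $(\cB w)_j$ is its jump $u(t_j+0)-u(t_j-0)$. Let $\pi_jw=w_j$ and $\iota_jv=(e_{j-1}+e_j)\otimes v$, where $e_1,\dots,e_n$ is the standard basis and $e_0=-e_n$. If $\cB$ is invertible, put
\begin{equation}\label{c4}
\cG_j=\check f_j+g_j\pi_j\cB^{-1}\iota_jg_j,\qquad N_j=\cG_j-\check f(\beta K_j).
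\end{equation}
Let $m_j$ be the midpoint of the $j$th interval. Then $\cG_jv=u(m_j+0)$ for an antiperiodic solution $u$ whose only jump in a period is $v$, at $m_j$. To see this, take the function equal to $e^{-(t-m_j)K_j}\check f_jv$ on $(m_j,t_j)$, to $-e^{-(t-m_j)K_j}f_jv$ on $(t_{j-1},m_j)$, and to zero on the other intervals. It jumps by $v$ at $m_j$ and by $-g_jv$ at $t_{j-1}$ and $t_j$. Adding \eqref{c3} with $w=\cB^{-1}\iota_jg_jv$ cancels the last two jumps. In particular $N_j=0$ if all the $K_i$ coincide.

We write $N_{j,\eps}$ and $\fn_j$ for $N_j$ in the cases $\cB=\cB_\eps$ and $\cB=b$.

\begin{lemma}\label{der}
If $\tau$ is real and $Q(\tau)\neq0$, then $N_{j,\eps}\Rightarrow\fn_j$, $h_j\fn_j\in\Sch_1$, and for some $\kappa>0$
$$
\partial_{\tau_j}\log F_\eps(\tau)=\Tr(h_j\fn_j)+O(\eps^\kappa).
$$
\end{lemma}

\subsection{Solving the model}
We regard $\Psi$ also as a periodic function of $z=t+iy$, through $\zeta=e^{2\pi iz/\beta}$. The unit disc corresponds to $y>0$.

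\begin{lemma}\label{model}
Let $\tau$ be real. Then $b$ is invertible if and only if {\rm(RH)} is solvable. In that case, with $\Phi$ the multiplication by $W_j(y)^*\Psi(m_j+iy)$,
\begin{gather}
W_j^*\fn_jW_j=\Phi\check f(\beta h_0)\Phi^{-1}-\check f(\beta h_0),\label{c5}\\
\Tr(h_j\fn_j)=\sum_{i<k}\Tr(A_iA_k)\,\partial_{\tau_j}\log s_{ik}.\label{c6}
\end{gather}
Statement {\rm(ii)} of Theorem~\ref{thm1} holds.
\end{lemma}

\section{Comparison with the model}\label{secd}

\begin{proof}[Proof of Lemma~\ref{calc}]
\emph{Step 1: parts (i) and (ii).}
Tame operators form a $*$-algebra in which the localised operators are an ideal. This gives (i).

If $A_\eps\leadsto a$, then $\norm{a\ell}_1=\lim\norm{A_\eps\ell_\eps}_1$. Taking $\ell$ of rank one gives the bound on $\norm a$. It also shows that $a$ and $a^*$ are bounded below when $\norm{A_\eps^{-1}}=O(1)$. By interpolation, $\jap x^\alpha a\jap x^{-\alpha}$ is holomorphic in $\alpha$ near $0$, hence invertible for small $\alpha$. So $a^{-1}$ is tame. Finally,
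$$
A_\eps^{-1}\ell_\eps-(a^{-1}\ell)_\eps=A_\eps^{-1}\bigl(\ell_\eps-A_\eps(a^{-1}\ell)_\eps\bigr)
$$
is $O(\eps^\kappa)$ in $\Sch_1$, and the same argument works on the right.

\emph{Step 2: resolvents.}
Let $r(z)$, $r_0(z)$ be the resolvents of $h$, $h_0$, and define $e(z):\cK\to\fH$ by $(e(z)v)(x)=\Lambda(0)v/(x-z)$. For $\Im z>0$, the kernel of $r_0(z)$ in the variable $y$ is $ie^{iz(y'-y)}\1_{y<y'}$. Hence the kernel of $r(z)-r_0(z)$ is $i(S-I)e^{iz(y'-y)}\1_{y<0<y'}$, which in the variable $x$ becomes $(S-I)/(2\pi i(x-z)(x'-z))$. By \eqref{b2} and taking adjoints,
\begin{equation}\label{d1}
r(z)-r_0(z)=-e(z)Y(\pm i0)e(\bar z)^*,\qquad\pm\Im z>0.
\end{equation}
Let $\Sigma$ be a double sector narrower than the one in which $\f$ is given, and let $z\in\partial\Sigma$. Then $\abs{x-z}\asymp\abs x+\abs z$ and $Y(z)$ is bounded. Assumption~\ref{ass} gives $\norm{e(z)}_2\le C\abs z^{-1/2}$ and
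$$
\norm{R_0(z)G^*-e(z)}_2\le C\abs z^{\gamma-1/2}\quad(\abs z\le1),\qquad\norm{R_0(z)G^*}_2\le C\quad(\abs z\ge1).
$$
Also $\norm{GR_0(z)}\le C\abs z^{-1/2}$. With $\chi_\rho=\1_{(-\rho,\rho)}(H_0)$ and $\rho$ small, both $\chi_\rho e(z)$ and $\chi_\rho R_0(z)G^*$ have norm at most $C\rho^{1/2}/\abs z$. Comparing \eqref{b1} with \eqref{d1} and using the H\"older continuity of $Y$, we obtain
\begin{equation}\label{d2}
\norm{R(z)-r(z)}_1\le C(\abs z^{\gamma-1}+1),\qquad\norm{\chi_\rho(R(z)-r(z))}\le C\rho^{1/2}\abs z^{-3/2}.
\end{equation}

\emph{Step 3: functions.}
If $\f$ vanishes like a power at $0$ and $\infty$, then
\begin{equation}\label{d3}
\f(H)-\f(h)=\frac i{2\pi}\int_{\partial\Sigma}\f(z)(R(z)-r(z))\,dz.
\end{equation}
Any sectorial $\f$ is the bounded pointwise limit, as $s\to+0$, of such functions, namely $\f(z)(\pm z)^s(1\pm z)^{-2s}$ on $\pm\Re z>0$. Since $0$ is not an eigenvalue, the operators converge strongly. So we may use \eqref{d3}, with or without the factor $\chi_\rho$, whenever the integral converges absolutely. Using the first bound in \eqref{d2} for $\abs z<\rho^{1/2}$ and the second for $\abs z>\rho^{1/2}$, we get
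\begin{equation}\label{d4}
\norm{\chi_\rho(\f(H/\eps)-\f(h/\eps))}\le C\rho^{\gamma/2}\sup\abs\f .
\end{equation}
For decaying $\f$, the first bound alone gives
\begin{equation}\label{d5}
\norm{\f(H/\eps)-\f(h/\eps)}_1\le C\int_0^\infty\min(1,\eps^2/t^2)(t^{\gamma-1}+1)\,dt\le C\eps^\gamma.
\end{equation}

\emph{Step 4: parts (iii)--(v).}
In the variable $x$, the operator $W$ is a combination of the two Hardy projections, which are bounded with the weight $\jap x^\alpha$ for $\abs\alpha<1/2$. So $\f(h)=W\f(h_0)W^*$ is tame. For localised $\ell$ we have $\norm{(I-\chi_\rho)\ell_\eps}_1\le C(\eps/\rho)^\alpha$, and the same on the right. Together with \eqref{d4} and its adjoint for $\rho=\sqrt\eps$, this proves (iii).

For the first relation in (iv), by \eqref{d5} it suffices to show that $\f(h)-\f(h_0)$ is localised and has trace zero. By \eqref{d1}, on any non-real ray
$$
\norm{\jap x^{1/4}(r(z)-r_0(z))\jap x^{1/4}}_1\le C\abs z^{-1}\jap z^{1/2},\qquad\Tr(r(z)-r_0(z))=0,
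$$
the latter because $\int(x-z)^{-2}dx=0$. This settles the case $\f(z)=(1+z^2)^{-1}$ and, by the Cauchy integral, the case $\f(0)=0$. The general case is a combination of these. In the second relation we may assume $H'=H''$. It then follows from the first, (i), (iii) and
$$
(\psi(K)-\psi(K'))\f(K')=(\psi\f)(K)-(\psi\f)(K')-\psi(K)(\f(K)-\f(K')).
$$

For (v), apply (ii) and (iii) to $\f=\1_{\Re z<0}$ to get $\norm{\f(h)-\f(h')}\le\norm{P-P'}$. With respect to the half-lines $y<0$ and $y>0$, the operator $\f(h)-\f(h')$ is off-diagonal, with kernel $i(S-S')/(2\pi(y-y'))$ for $y<0<y'$. The Carleman operator has norm $\pi$, so $\norm{\f(h)-\f(h')}=\frac12\norm{S-S'}$.
\end{proof}

\section{The block operator}\label{sece}

\begin{proof}[Proof of Lemma~\ref{lin}]
Let $\f$ be holomorphic and exponentially decaying on a closed half-strip that contains, in its interior, the spectra of $H$ and $H_0$ in $\cH$. By \eqref{b1}, $\norm{R(z)-R_0(z)}_1$ grows at most polynomially along the boundary, so $\f(H)-\f(H_0)\in\Sch_1$ by Cauchy's formula. This applies to $e^{-\tau x}$, $f(\tau x)$ and $\log(1+e^{-\tau x})$, with holomorphic dependence on $\tau\in\Pi$. Next,
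$$
\log(1+e^{-\tau x})+\tau\min(x,0)=\log(1+e^{-\tau\abs x})=:\f_\tau(x),
$$
and $\f_\tau$ is decaying. By Lemma~\ref{calc}(iv), $E(H)$ is well defined and
$$
\cZ_H(\tau/\eps)=\exp\Tr(\f_\tau(H/\eps)-\f_\tau(H_0/\eps))\to1.
$$

If all $K_j$ equal a real number $x$, then $\cB$ is a bounded matrix function with
$$
\abs{\det\cB}=\abs{1+e^{-\beta x}}\prod_j\abs{1+e^{-\tau_jx}}^{-1}.
$$
This never vanishes and tends to $1$ at $\pm\infty$, which gives the bound on the inverses.

Finally, on $\cH^n$ write $M_j=e^{-\tau_jH_j/\eps}$. Then $\cB_\eps=\mathcal C\diag(\check f_j)$ with $(\mathcal Cu)_j=u_{j+1}-M_ju_j$. Move the last row of $\mathcal C$ to the top and change its sign. The result is a lower triangular matrix $L$ with unit diagonal, plus the entry $M_n$ in position $(1,n)$. Its product with $L^{-1}$ on the right is upper triangular, with diagonal $I+M_n\cdots M_1,I,\dots,I$. Multiplicativity of relative determinants gives the formula for $\cZ$. Cyclic invariance follows, since a cyclic shift conjugates $\cB_\eps$ and $\cB_\eps^{(0)}$ by the same signed permutation.
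\end{proof}

\begin{proof}[Proof of Lemma~\ref{mod}]
Let $\cR=\diag(I+D_{j,\eps})$. Since $f\ge\frac12\1_{(-\infty,0)}$ and $\check f\ge\frac12\1_{[0,\infty)}$,
$$
I+D_{j,\eps}=f(H_j/\eps)+\check f(H_{j+1}/\eps)\ge\tfrac12(I+P_j-P_{j+1})\ge\tfrac12(1-\norm{P_j-P_{j+1}}).
$$
So $\norm{\cR^{-1}}=O(1)$. With $v_0=-v_n$ and $v_{n+1}=-v_1$, we have
$$
(\cB_\eps\cB_\eps^*v)_j=(f_jf_j^*+\check f_{j+1}\check f_{j+1}^*)v_j-\check f_{j+1}f_{j+1}^*v_{j+1}-f_j\check f_j^*v_{j-1}.
$$
The functions $f(\tau x)f(\bar\tau x)-f(x)$, $\check f(\tau x)\check f(\bar\tau x)-\check f(x)$ and $f(\tau x)\check f(\bar\tau x)$ are decaying. Hence $\cB_\eps\cB_\eps^*=\cR+\cE$, where each entry of $\cE$ is a sum of decaying functions of the operators $H_j/\eps$. Replacing every $H_j$ by $H_0$ gives $\cB_\eps^{(0)}\cB_\eps^{(0)*}=I+\cE_0$. Therefore
\begin{equation}\label{e1}
\begin{gathered}
\cB_\eps\cB_\eps^*=\cR(I+L_\eps)\cB_\eps^{(0)}\cB_\eps^{(0)*},\\
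L_\eps=\cR^{-1}\bigl(\cE-\cE_0-(\cR-I)\cE_0\bigr)(I+\cE_0)^{-1}.
\end{gathered}
\end{equation}
By Lemma~\ref{calc}, $\norm{L_\eps}_1$ is bounded locally uniformly in $\tau$, and $L_\eps\Rightarrow\ell$, where $\ell$ is the same expression in $h_0,h_1,\dots,h_n$. The first assertion follows, with $Q_\eps=\det(I+L_\eps)$ and $Q=\det(I+\ell)$.

If $b$ has dense range, then $bb^*$ is injective. By the model version of \eqref{e1}, so is $I+\ell$, and hence $Q\ne0$. If $Q\ne0$, then $\norm{(I+L_\eps)^{-1}}=O(1)$, so $\cB_\eps\cB_\eps^*$ is uniformly positive for small $\eps$. As a compact perturbation of $\cB_\eps^{(0)}$, the operator $\cB_\eps$ has index zero, so $\norm{\cB_\eps^{-1}}=O(1)$. This in turn makes $b$ invertible, by Lemma~\ref{calc}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{der}]
Write $K_j=H_j/\eps$, $X=\pi_j\cB_\eps^{-1}\iota_j$ and $X^\circ=\pi_j(\cB_\eps^{(j)})^{-1}\iota_j$. Since $N_j$ vanishes for a constant chain,
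$$
g_jX^\circ g_j=\check f(\beta K_j)-\check f_j,\qquad N_{j,\eps}=g_j(X-X^\circ)g_j.
$$
The operator $g_j$ commutes with the entries of $\cB_\eps^{(j)}$, so
$$
(X-X^\circ)g_j=\pi_j\cB_\eps^{-1}\cdot(\cB_\eps^{(j)}-\cB_\eps)g_j\cdot(\cB_\eps^{(j)})^{-1}\iota_j.
$$
By Lemmas~\ref{calc} and \ref{mod}, this converges to its model version in the sense of $\Rightarrow$. Multiplying on the left by $g_j$ or by $K_jg_j$, we get $N_{j,\eps}\Rightarrow\fn_j$ and $K_jN_{j,\eps}\Rightarrow h_j\fn_j$.

From \eqref{c2}, $\partial_{\tau_j}\cB=\iota_jK_jg_j^2\pi_j$. With the decaying function $\f(x)=x(\check f(\beta x)-\check f(\tau_jx))$, we find
\begin{align*}
\partial_{\tau_j}\log F_\eps&=\Tr\bigl(\cB_\eps^{-1}\partial_{\tau_j}\cB_\eps-(\cB_\eps^{(0)})^{-1}\partial_{\tau_j}\cB_\eps^{(0)}\bigr)=\Tr\bigl(XK_jg_j^2-\f(H_0/\eps)\bigr)\\
&=\Tr(K_jN_{j,\eps})+\Tr(\f(H_j/\eps)-\f(H_0/\eps)).
\end{align*}
The last trace is $O(\eps^\kappa)$ by Lemma~\ref{calc}(iv).
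\end{proof}

\section{Solving the model}\label{secf}

\begin{proof}[Proof of Lemma~\ref{model}]
For $K_j=h_j$, view \eqref{c3} as a function of $z=t+iy$. Let $\Omega_j$ be the strip $t_{j-1}<\Re z<t_j$. Let $\cU$ be the space of $\beta$-antiperiodic $\cN$-valued functions $u$ such that each $W_j^*u$ is holomorphic in $\Omega_j$, with bounded $L^2$ norms on vertical lines. By the Paley--Wiener theorem, \eqref{c3} is a bijection from $\fH^n$ to $\cU$; here $w_j$ is the sum of the two boundary values of $u$ on $\partial\Omega_j$. The vector $bw$ lists the jumps of $u$ across the lines $\Re z=t_j$.

\emph{Step 1: local behaviour.}
Suppose that $u$ satisfies the conditions defining $\cU$ locally, and has no jumps. By Morera's theorem, $u$ is holomorphic off the real axis, and $u(t-i0)=S_ju(t+i0)$ on $(t_{j-1},t_j)$. As $S_j$ is unitary, $\norm u^2$ is subharmonic away from the points $t_j+\beta\mathbb Z$. Its integral over a small disc of radius $\rho$ is $O(\rho)$, so $u=O(\abs{z-t_j}^{-1/2})$.

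Continuing $u$ from the upper half-plane anticlockwise around $t_j$ multiplies it by $S_j^*S_{j+1}=e^{2\pi i\nu_j}$. Thus $(z-t_j)^{-\nu_j}u$ is single-valued and $O(\abs{z-t_j}^{-1/2-\mu})$. Since $\mu<1/2$, the singularity is removable:
\begin{equation}\label{f1}
(z-t_j)^{-\nu_j}u\ \text{ extends holomorphically to }t_j,\qquad u=O(\abs{z-t_j}^{-\mu}).
\end{equation}
Also, an antiperiodic holomorphic function in a half-plane $\pm y>0$ with bounded $L^2$ norms on vertical lines is bounded for $\abs y\ge1$. Its Fourier series then shows that it is $O(e^{-\pi\abs y/\beta})$.

\emph{Step 2: construction of $\Psi$.}
Let $b$ be invertible. For $\xi\in\cN$, put $u^0=W_j(y)e^{-\pi iz/\beta}\xi$ on $\Omega_j$. Its jumps
$$
(S_{j+1}-S_j)\xi\,\1_{y<0}\,e^{-\pi i(t_j+iy)/\beta}
$$
define a trace class map from $\cN$ to $\fH^n$. Let $u^1\in\cU$ have the same jumps, and set
$$
\Psi(z)\xi=e^{\pi iz/\beta}(u^0(z)-u^1(z)).
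$$
Apply Step 1 to $u^0-u^1$, and its last remark to $u^1$ for $y>0$ and to $u^0-u^1$ for $y<0$. We see that $\Psi$ is periodic, has the jumps required in (RH), tends to $I$ at $+i\infty$ and is bounded at $-i\infty$. We also see that $\Psi_j=(z-t_j)^{-\nu_j}\Psi$ is holomorphic at $t_j$.

Evaluation at $z\in\Omega_j$ is a map from $\cU$ to $\cN$ of norm at most $C\operatorname{dist}(z,\partial\Omega_j)^{-1/2}$. So $\norm{\Psi(z)-I}_1$ is locally integrable in the plane. By the mean value property and Cauchy's formula, $\Psi-I$ and $\Psi_j-I$ are holomorphic with values in $\Sch_1$.

It remains to prove invertibility, for which injectivity now suffices. Suppose that $\Psi(z_0)\xi=0$, where boundary values are allowed, or that $z_0=t_j$ and $\Psi_j(t_j)\xi=0$. Then $\Psi(z)\xi/\sin(\pi(z-z_0)/\beta)$ belongs to $\cU$, because $\mu<1/2$, and has no jumps. If $\Psi(-i\infty)\xi=0$, the same holds for $e^{\pi iz/\beta}\Psi(z)\xi$. As $\Ker b=0$, in each case $\Psi\xi\equiv0$, and so $\xi=0$.

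\emph{Step 3: the converse, and the Green function.}
Let $\Psi$ solve (RH). For $0<\Re z<\beta$,
$$
\frac1{2\pi}\int_\R e^{-xz}\check f(\beta x)\,dx=\frac1{2\beta\sin(\pi z/\beta)}.
$$
For real $s$ and $v\in C_0^\infty(\R\setminus\{0\},\cN)$, put
\begin{equation}\label{f2}
u(z)=\Psi(z)\int_\R\frac{\Psi(s+iy')^{-1}v(y')}{2\beta\sin(\pi(z-s-iy')/\beta)}\,dy'.
\end{equation}
The integral is antiperiodic, bounded and exponentially decaying in $y$, and it jumps by $\Psi^{-1}v$ across $\Re z=s$. Since $\Psi=O(\abs{z-t_j}^{-\mu})$, the function $u$ has bounded $L^2$ norms on vertical lines. Its only jump in a period is $v$.

Taking $s=t_1,\dots,t_n$ shows that $b$ has dense range, so $b$ is invertible by Lemma~\ref{mod}. For $s=m_j$, the function \eqref{f2} differs from the solution in Section~\ref{secgreen} by an element of $\cU$ without jumps, hence equals it. Evaluating at $m_j+0$ gives \eqref{c5}.

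\emph{Step 4: the trace.}
Write $\Phi(z)=W_j^*\Psi(z)$, which is holomorphic in $\Omega_j$. On holomorphic functions $h_0=-\partial_z$. By \eqref{c5}, $W_j^*h_j\fn_jW_j$ has the kernel
$$
-\partial_z\frac{\Phi(z)\Phi(z')^{-1}-I}{2\beta\sin(\pi(z-z')/\beta)},\qquad z=m_j+iy,\quad z'=m_j+iy'.
$$
It is continuous in $\Sch_1(\cN)$ and equals $-\frac1{4\pi}\Phi''\Phi^{-1}$ on the diagonal. A trace class operator with such a kernel has trace equal to the integral of the trace of the diagonal, as one sees by compressing it to step functions on finite intervals. By \eqref{b4},
$$
A(z):=\Phi^{-1}\Phi'=\sum_iA_i\omega_i(z),\qquad\omega_i(z)=\frac\pi\beta\cot\frac{\pi(z-t_i)}\beta.
$$
We have $\Tr\Phi''\Phi^{-1}=\Tr(A'+A^2)$. As $\sum A_i=0$, the function $A$ decays exponentially at $\pm i\infty$, and $\Tr A^2=-\sum_{i<k}\Tr(A_iA_k)(\omega_i-\omega_k)^2$. Hence
$$
\Tr(h_j\fn_j)=\sum_{i<k}\Tr(A_iA_k)\,\frac1{4\pi}\int_\R(\omega_i-\omega_k)^2(m_j+iy)\,dy.
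$$
Let $d$ be the distance between the two consecutive poles of $\omega_i-\omega_k$ that enclose $m_j$, and put $\phi=\pi d/\beta$. Then $s_{ik}=\frac\beta\pi\sin\phi$ and $\partial_{\tau_j}d=\partial_{\tau_j}\beta=1$. Moving the line of integration midway between the poles, we get
$$
\frac1{4\pi}\int_\R(\omega_i-\omega_k)^2dy=\frac1{2\beta}\int_\R\frac{\sin^2\phi\;ds}{(\cosh s-\cos\phi)^2}=\frac{1+(\pi-\phi)\cot\phi}\beta=\partial_{\tau_j}\log s_{ik}.
$$
The middle equality comes from differentiating $\int_\R(\cosh s-\cos\phi)^{-1}ds=2(\pi-\phi)/\sin\phi$. This proves \eqref{c6}.

\emph{Step 5: solvability.}
If the $\nu_j$ commute and sum to zero, take $\Psi=\prod_j(1-\zeta/a_j)^{\nu_j}$ in the disc. Outside, take $S_1$ times its continuation through the first arc. This solves (RH), with $A_j=\nu_j$.

Now let $\norm{S_j-U}<\sqrt2$, so that $\Re(U^*S_j)>0$. If $u\in\cU$ has no jumps, it contains only positive frequencies in $t$ for $y>0$, and only negative ones for $y<0$. By \eqref{f1} its boundary values are attained in $L^2(0,\beta)$, so
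$$
0=\int_0^\beta\langle u(t-i0),Uu(t+i0)\rangle\,dt=\sum_j\int_{t_{j-1}}^{t_j}\langle U^*S_ju(t+i0),u(t+i0)\rangle\,dt.
$$
Hence $u=0$, that is, $\Ker b=0$. The same is true for the reversed chain. If $b^*v=0$, then $\check f_jv_{j-1}=f_jv_j$, so $w_j=v_{j-1}+v_j$ satisfies $f_jw_j=v_{j-1}$ and $\check f_jw_j=v_j$. Thus $(w_n,\dots,w_1)$ lies in the kernel for the reversed chain, and $v=0$. So $b$ has dense range and is invertible.
\end{proof}

\section{Putting it all together: proof of Theorem~\ref{thm1}}\label{secg}

\emph{Step 1: real points with $Q(\tau)\ne0$.}
The function $F_\eps(\tau)$ depends only on $\tau/\eps$, and $s_{ik}$ is homogeneous of degree one. By Lemmas~\ref{der} and \ref{model} and by \eqref{b4},
$$
\eps\partial_\eps\log F_\eps=-\sum_j\tau_j\partial_{\tau_j}\log F_\eps=-\sum_{i<k}\Tr(A_iA_k)+O(\eps^\kappa)=\Delta+O(\eps^\kappa).
$$
The error is integrable against $d\eps/\eps$, so $\eps^{-\Delta}F_\eps(\tau)$ has a finite non-zero limit.

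\emph{Step 2: the modulus.}
Reversing the chain and conjugating the times replaces $\cZ$, and therefore $F_\eps$, by its complex conjugate. It replaces $D_{j,\eps}$ by $-D_{j,\eps}$. Applying Lemma~\ref{mod} to both chains, we get
\begin{equation}\label{g1}
\abs{F_\eps(\tau)}^4=\widetilde Q_\eps(\tau)\prod_j\det(I-D_{j,\eps}^2).
\end{equation}
Here $\widetilde Q_\eps$ is locally bounded, uniformly in $\eps$. Its limit $\widetilde Q$ depends only on the $S_j$ and vanishes wherever $Q$ does.

\emph{Step 3: the constants.}
Consider an acute pair $H,H'$ as a chain of length two, with $\tau=(1,1)$, so that $s_{12}=2/\pi$. Then $\nu_2=-\nu_1$, so (RH) is solvable for both orders of the pair and $\widetilde Q>0$. By cyclic invariance, the product of exponentials in \eqref{b3} may be replaced by the positive operator
\begin{equation}\label{g2}
M=e^{-H/2\eps}e^{-H'/\eps}e^{-H/2\eps}.
\end{equation}
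Hence $F_\eps(1,1)>0$, and by Step 1 we may define $c(H,H')=c(H',H)>0$ by
\begin{equation}\label{g3}
\lim_{\eps\to+0}\eps^{-2\Delta_1}F_\eps(1,1)=c(H,H')^2(\pi/2)^{2\Delta_1}.
\end{equation}
Now \eqref{g1} for this chain gives
\begin{equation}\label{g4}
\lim_{\eps\to+0}\eps^{-4\Delta_1}\det(I-D_\eps^2)=c(H,H')^4\,\eta(S,S'),
\end{equation}
where $\eta>0$ depends only on $S$ and $S'$.

\emph{Step 4: the general chain.}
By \eqref{g1} and \eqref{g4}, the holomorphic functions $\eps^{-\Delta}F_\eps$ are locally bounded on $\Pi^n$, and
\begin{equation}\label{g5}
\eps^{-\Delta}\abs{F_\eps(\tau)}\to\prod_jc(H_j,H_{j+1})\cdot\Bigl(\widetilde Q(\tau)\prod_j\eta(S_j,S_{j+1})\Bigr)^{1/4}.
\end{equation}
They converge at every real point: by Step 1 if $Q(\tau)\ne0$, and to zero by \eqref{g5} otherwise. Since $(0,\infty)^n$ is a uniqueness set, Montel's theorem gives locally uniform convergence in $\Pi^n$. By Lemma~\ref{lin}, $\eps^{-\Delta}\cZ(\tau/\eps)$ has the same limit.

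Divide the limit by $\prod_jc(H_j,H_{j+1})$. By \eqref{g5}, the modulus of the quotient on $\Pi^n$ depends only on the $S_j$. A holomorphic function is determined by its modulus up to a constant phase, so the quotient has the form $e^{i\vartheta}\cT$. The real zeros of $\cT$ are those of $Q$, which by Lemmas~\ref{mod} and \ref{model} are the points where (RH) has no solution. Elsewhere the logarithmic derivatives converge, and Lemma~\ref{der} with \eqref{c6} gives \eqref{a6}. Part (ii) is contained in Lemma~\ref{model}.\qed

\section{Repeated switching: proofs of Theorems~\ref{thm2} and \ref{thm3}}\label{sech}

\subsection{Equal intervals}
Let $H,H'$ be an acute pair, and let $\cZ_{2k}(l)$ be the determinant of the alternating chain with $2k$ intervals of length $l=1/\eps$. With $M$ as in \eqref{g2}, put $q=(I+M)^{-1}$ and $q^\circ=\check f(2H/\eps)$. For the chain $H,H'$ with $\tau=(1,1)$, the solution in Section~\ref{secgreen} satisfies $u(m_1-0)=-Mu(m_1+0)$. So $\cG_1=q$, and Lemma~\ref{der} gives
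\begin{equation}\label{h1}
q-q^\circ=N_{1,\eps}\Rightarrow\fn_1.
\end{equation}
Let $p_k(s)=s^k+(1-s)^k$. Since $(I+M^k)(I+M)^{-k}=p_k(q)$,
\begin{equation}\label{h2}
\frac{\cZ_{2k}(l)}{\cZ_H(2kl)}=\Bigl(\frac{\cZ_2(l)}{\cZ_H(2l)}\Bigr)^k\det\bigl(p_k(q)/p_k(q^\circ)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here $A_j=\nu_j=(-1)^{j+1}\nu_1$. By Theorem~\ref{thm1}, the formula holds up to a constant factor $C_k$, and $C_1=1$ by \eqref{g3}. At $\tau=(1,\dots,1)$ we have $s_{ij}=\frac k\pi\abs{a_i-a_j}$. For fixed $i$, the product of $\abs{a_i-a_j}$ is $k$ over the indices $j\neq i$ of the same parity, and $2$ over those of opposite parity. Thus $\prod_{i<j}s_{ij}^{(-1)^{i+j}}=(\pi/2)^k$, and so
$$
C_k=\lim_{l\to\infty}\cZ_{2k}(l)/\cZ_2(l)^k.
$$
By \eqref{h1} and Lemma~\ref{calc}, the last determinant in \eqref{h2} converges to its model version. Using \eqref{c5} and the holomorphy of $\log p_k$ near $[0,1]$, we obtain
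$$
C_k=\exp\Tr\bigl(\Phi\f(h_0)\Phi^{-1}-\f(h_0)\bigr),\qquad\f(x)=\log p_k(\check f(2x)).
$$
Since $\f$ is a Schwartz function, this trace class operator has a continuous kernel that vanishes on the diagonal. Hence $C_k=1$.
\end{proof}

\subsection{A uniform bound}
The next lemma is a chessboard estimate, in the spirit of \cite{FL}.

\begin{lemma}\label{unif}
Given finitely many admissible operators, there is $C$ such that, for every acute chain of length $n\ge2$ formed from them and all $\tau\in(0,\infty)^n$ with $\beta\ge1$,
$$
\abs{\cZ(\tau)}\le C^n\prod_{j=1}^n\min(\tau_j,\tau_{j+1})^{-\Delta_j}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.}
On $[0,1]$ we have $\abs{(\log p_k)'}\le2k$. Differentiating along the segment from $q^\circ$ to $q$, we see that the last determinant in \eqref{h2} is at most $\exp(2k\norm{q-q^\circ}_1)$. By Lemma~\ref{lin}, $\cZ_H(t)^{\pm1}\le C$ for $t\ge1$. With \eqref{h1} and \eqref{g3}, this gives $l_0$ and $C$ such that
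\begin{equation}\label{h3}
\cZ_{2k}(l)^{1/(2k)}\le Cl^{-\Delta_1}\qquad\text{for all }k\ge1,\ l\ge l_0.
\end{equation}

\emph{Step 2.}
Let $B\ge0$ be bounded, let $n_1,\dots,n_m$ be even positive integers with $\sum1/n_i=1$, and let $X_i-B^{1/n_i}\in\Sch_1$. We claim that
\begin{equation}\label{h4}
\bigl|\det\bigl((I+X_1\cdots X_m)/(I+B)\bigr)\bigr|\le\prod_i\det\bigl((I+\abs{X_i}^{n_i})/(I+B)\bigr)^{1/n_i}.
\end{equation}
For matrices this is H\"older's inequality on the exterior algebra. Both sides are continuous in $B$ for the operator norm and in $X_i-B^{1/n_i}$ for the trace norm. So we may assume that $B$ has finite spectrum and that these differences have finite rank. Then all the operators are reduced by a finite-dimensional subspace outside which the differences vanish, and the matrix case applies.

\emph{Step 3.}
By continuity we may assume that all $\tau_j/\beta$ are rational. Put $\rho_j=\min(\tau_j,\tau_{j+1})$. Whenever $\rho_j\ge2l_0$, choose an even $n_j$ with $l_j:=\beta/n_j\in[\rho_j/2,\rho_j]$, and single out the block
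$$
X_j=e^{-l_jH_{j+1}/2}e^{-l_jH_j/2}
$$
in the cyclic product in \eqref{b3}. These blocks do not overlap. For a suitable even $N$, the rest of the product splits into at most $N$ factors $e^{-\beta H_j/N}$.

Apply \eqref{h4} with $B=e^{-\beta H_0}$. The energy factor in \eqref{b3} distributes over the factors according to their durations. The operator $\abs{X_j}^{n_j}$ describes an alternating chain with $n_j$ intervals of length $l_j$, so by \eqref{h3} this block contributes at most $C\rho_j^{-\Delta_j}$. Each remaining factor contributes $\cZ_{H_j}(\beta)^{1/N}\le C^{1/N}$. For the indices with $\rho_j<2l_0$, we use $1\le C\rho_j^{-\Delta_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Only acute chains contribute to \eqref{b5}. After rescaling the times by $\beta$, the term indexed by $\sigma$ becomes
$$
\prod_j\frac{x_{\sigma_{j+1}\sigma_j}}{c(H^{(\sigma_j)},H^{(\sigma_{j+1})})}\int_{0<t_1<\dots<t_n<1}\beta^{\Delta}\cZ_\sigma(\beta\tau)\,dt.
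$$
The integrand converges by Theorem~\ref{thm1}. By Lemma~\ref{unif} it is bounded by $C^n\prod_j(\tau_j^{-\Delta_j}+\tau_{j+1}^{-\Delta_j})$. This product is a sum of $2^n$ monomials $\prod\tau_j^{-\alpha_j}$, with $0\le\alpha_j\le2\max\Delta_{ab}<1$ and $\sum\alpha_j=\Delta<n/2$. By Dirichlet's formula, each has integral at most
$$
\prod_j\Gamma(1-\alpha_j)\big/\Gamma(n-\Delta)\le C^n/\Gamma(n/2).
$$
There are at most $r^n$ sequences $\sigma$, so dominated convergence applies to the sum and the integrals together. The first sum in \eqref{b5} tends to $r$ by Lemma~\ref{lin}. For $r=2$, only the two alternating sequences of each even length occur, and Theorem~\ref{thm2} gives the stated formula.
\end{proof}

\section{Application to Schr\"odinger operators}\label{secapp}

Let $d\le3$, $\rho>d$ and $\lambda>0$. In $\cH=\cK=L^2(\R^d)$, take $H_0=-\nabla^2-\lambda$ and $G=\jap x^{-\rho/2}$. Let $\mathcal V$ be the Banach space of real potentials $v$ with $V=\jap x^\rho v\in L^\infty$.

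\begin{proposition}
Assumption~\ref{ass} holds, and $H_0+v$ is admissible for every $v\in\mathcal V$. The chain $H_j=H_0+v_j$ is acute, and $\cT$ has no zeros in $(0,\infty)^n$, in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $v_1,\dots,v_n\in\mathcal V$ are arbitrary and $\lambda$ is sufficiently large;
\item $\lambda>0$ and $v\in\mathcal V$ are arbitrary, and all $v_j$ are sufficiently close to $v$ in $\mathcal V$.
\end{enumerate}
In case {\rm(ii)} we also have $\Delta_j<1/2$, so Theorem~\ref{thm3} applies.
\end{proposition}

Case (ii) includes an impurity of any strength, with a continuous compactly supported potential, that moves between nearby positions.

\begin{proof}
We have $GR_0(i)\in\Sch_2$ because $G$ and $\jap\xi^{-2}$ belong to $L^2(\R^d)$. Take $\overline\delta\subset(-\lambda,\infty)$ and $\cN=L^2(\mathbb S^{d-1})$. At energy $k^2-\lambda$, the operator $\Lambda$ has the kernel $C_dk^{(d-2)/2}e^{-ik\omega\cdot x}G(x)$. It is H\"older continuous in $\Sch_2$, since $\abs x^\gamma G\in L^2$ for small $\gamma$. Admissibility is the Agmon--Kato theorem \cite{Y2}; see also the section on applications in \cite{P15}.

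Next we show that, for admissible $H$ and $H'$,
\begin{equation}\label{i1}
\norm{P-P'}\le2m\sup_{t\ne0}\norm{Y(it)-Y'(it)},\qquad m=\sup_{t\ne0}\norm{T(it)}.
\end{equation}
The map $u\mapsto GR_0(it)u\in L^2((0,\infty),\cK)$, multiplied by its adjoint, has the kernel $(T(it)-T(-is))/(i(t+s))$. Hilbert's inequality, applied to each half-line, gives
$$
\int_\R\norm{GR_0(it)u}^2dt\le4\pi m\norm u^2.
$$
Since $\operatorname{sign}H=\frac1\pi\,\mathrm{p.v.}\int R(it)\,dt$ strongly, \eqref{b1} gives
$$
\langle(P-P')u,u'\rangle=\frac1{2\pi}\int_\R\langle(Y(it)-Y'(it))GR_0(it)u,GR_0(-it)u'\rangle\,dt,
$$
and \eqref{i1} follows by the Cauchy--Schwarz inequality.

In case (i), we use the standard bound $\norm{G(-\nabla^2-z)^{-1}G}\le C\abs z^{-1/2}$ for $\abs z\ge1$ \cite{Y2}. It shows that $m=O(\lambda^{-1/2})$ and that the $Y_j(it)$ stay bounded. In case (ii), $(I+T(it)V)^{-1}=I-T(it)Y(it)$ is bounded in $t$, so $Y_j(it)\to Y(it)$ uniformly as $v_j\to v$. In both cases \eqref{i1} eventually gives $\norm{P_i-P_j}<1/\sqrt2$ for all $i,j$. By Lemma~\ref{calc}(v), Theorem~\ref{thm1}(ii) applies with $U=S_1$. Finally, in case (ii) formula \eqref{b2} shows that $S_j\to S$ in $\Sch_1$, so $\Delta_j\to0$.
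\end{proof}

\end{document}
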